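\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{construction}[prop]{Construction}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}

\begin{document}
\title{Halving in rank six: finite and infinite locally toroidal regular polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McMullen and Schulte conjectured that the universal regular polytope $\{\{3,3,3,4\},\{3,3,4,3\}_{\bs}\}$ is finite only for $\bs=(2,0,0,0)$, $(2,2,0,0)$ and $(3,0,0,0)$. We disprove this conjecture by showing that the polytope is finite for $\bs=(4,0,0,0)$. We also prove that it is infinite for every other $\bs$, with the possible exception of $(3,3,0,0)$. The starting point is a classical reduction, which takes all three locally toroidal types of rank $6$ to the same star-shaped diagram. For each of the other two types, this gives a further finite universal polytope and an explicit range in which the universal polytopes exist and are infinite.
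\end{abstract}

\maketitle

\section{Introduction}

An abstract regular polytope is \emph{locally toroidal} if its facets and vertex-figures are spherical or toroidal, and not both spherical. The classification of the finite universal polytopes of this kind goes back to a problem of Gr\"unbaum~\cite{Grunbaum}, and occupies Chapters 10--12 of~\cite{ARP}. They occur only in ranks $4$, $5$ and $6$. Up to duality, those of rank $6$ are
\begin{align*}
\PP_{\rm I}(\bs)&=\{\{3,3,3,4\},\{3,3,4,3\}_{\bs}\},\\
\PP_{\rm II}(\bs,\bt)&=\{\{3,3,4,3\}_{\bs},\{3,4,3,3\}_{\bt}\},\\
\PP_{\rm III}(\bs,\bt)&=\{\{3,4,3,3\}_{\bs},\{4,3,3,4\}_{\bt}\}.
\end{align*}
Their classification is Problem 18 in the list of Schulte and Weiss~\cite{SW}.

McMullen and Schulte~\cite{MS96,ARP} gave lists of finite examples, which were conjectured to be complete. For the first type, the conjecture says that $\PP_{\rm I}(\bs)$ is finite for $\bs=(2,0,0,0)$, $(2,2,0,0)$ and $(3,0,0,0)$, where this is known, and infinite for all other $\bs$ (see \cite[Section 12C]{ARP} and~\cite{SW}). Monson and Schulte~\cite{MonS} proved that $\PP_{\rm I}(\bs)$ exists for every $\bs$, and constructed polytopes of the other two types in which $\bs$ and $\bt$ depend on a common modulus. Using coset enumeration, Pasechnik~\cite{Pas} corrected the list for the second type and added the pair $((2,2,0,0),(3,0,0,0))$ to it. In the other direction, the Dehn filling theorems of Osin~\cite{Osin} and of Groves and Manning~\cite{GM} imply that the groups are infinite when all parameters are large enough, but give no bound. For manifolds, the $2\pi$-theorem (see~\cite{FM}) applies to translations longer than $2\pi$.

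The \emph{halving operation} replaces a generator $\rho_i$ by the conjugate $\rho_i\rho_j\rho_i$ of one of its neighbours. Montero and Weiss~\cite{MW} applied it to polytopes of any rank. Piedade and Tranchida~\cite{PT} extended it to diagrams that are not strings, so that it can be iterated, and showed that its effect is governed by the parity of the number of occurrences of $\rho_i$ in the relators. The classical reduction that we use below can be described as an iterated halving.

In Section~\ref{sec:halving}, we reduce the three types to a single star-shaped diagram, and then pass to a subgroup generated by $16$ conjugates of its central node. In Section~\ref{sec:finite}, we prove that a certain quotient of this subgroup is nilpotent. This gives our first result.

\begin{thmalpha}\label{thm:A}
The universal regular polytopes
\[
\PP_{\rm I}((4,0,0,0)),\qquad \PP_{\rm II}((4,0,0,0),(2,2,0,0)),\qquad \PP_{\rm III}((2,2,0,0),(2,2,2,2))
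\]
exist and are finite. The group of the first has order $2^a\cdot3^2\cdot5$ for some $a$. In particular, the conjecture of McMullen and Schulte for the type $\{3,3,3,4,3\}$ is false.
\end{thmalpha}

The second polytope is absent from the corrected list \cite[Table 1]{Pas}, and to our knowledge the third is also new.

In Section~\ref{sec:infinite}, we turn to larger parameters. We use a signed count of wall crossings with integer values, and we adapt the $6$-theorem of Agol~\cite{Agol} and Lackenby~\cite{Lack}. Write $|\bs|$ for the Euclidean length of $\bs$.

\begin{thmalpha}\label{thm:B}
The following universal regular polytopes exist and are infinite:
\begin{enumerate}
\item[(a)] $\PP_{\rm I}(\bs)$, when $|\bs|\geq5$;
\item[(b)] $\PP_{\rm II}(\bs,\bt)$, when $|\bs|>4$, $|\bt|>4$ and $|\bs||\bt|\geq25$;
\item[(c)] $\PP_{\rm III}(\bs,\bt)$, when $|\bs|>4$ and $|\bt|\geq6$.
\end{enumerate}
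\end{thmalpha}

Together with the three known cases, these theorems show that, for $\bs\neq(3,3,0,0)$,
\[
\PP_{\rm I}(\bs)\text{ is finite}\iff \bs\in\{(2,0,0,0),\ (2,2,0,0),\ (3,0,0,0),\ (4,0,0,0)\}.
\]
We do not decide the case $\bs=(3,3,0,0)$, nor do we compute the exponent $a$. For the other two types, families in which one parameter is small remain open. None of our proofs uses a computer.

\section{Background}

\subsection{Toroids of rank five}
Let
\[
Q=\{y\in\ZZ^4 : \textstyle\sum y_i\text{ is even}\},\qquad P=\ZZ^4\cup\big(\ZZ^4+(\tfrac12,\tfrac12,\tfrac12,\tfrac12)\big).
\]
Thus $Q$ is the root lattice $D_4$, its dual is $P$, and $2P\subset Q\subset P$. The translation lattices of the tessellations $\{3,3,4,3\}$ and $\{4,3,3,4\}$ are $P$ and $\ZZ^4$, respectively. The toroid with parameter $\bs$ is the quotient of the tessellation by the lattice generated by the images of $\bs$ under the point group. Here $\bs$ is $(s,0,0,0)$ or $(s,s,0,0)$, or also $(s,s,s,s)$ in the cubic case, with $s\geq2$. The shortest non-zero vectors of this lattice have length $|\bs|$. The toroid $\{3,4,3,3\}_{\bs}$ is the dual of $\{3,3,4,3\}_{\bs}$. See \cite[Sections 6D and 6E]{ARP}.

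\subsection{Universal polytopes}
Let $\Gamma=\langle\rho_0,\ldots,\rho_5\rangle$ be the Coxeter group $[3,3,3,4,3]$, $[3,3,4,3,3]$ or $[3,4,3,3,4]$, according to the type. Let $N$ be the normal closure in $\Gamma$ of the lattices that define the toroidal facets and vertex-figures. We use the following standard facts.

\begin{prop}[{\cite[Proposition 2E16 and Section 4A]{ARP}}]\label{prop:ARP}
Suppose that the images of $\langle\rho_0,\ldots,\rho_4\rangle$ and $\langle\rho_1,\ldots,\rho_5\rangle$ in $\Gamma/N$ are the groups of the prescribed facet and vertex-figure, and that they intersect in the image of $\langle\rho_1,\ldots,\rho_4\rangle$. Then the universal polytope exists. Whenever it exists, its group is $\Gamma/N$.
\end{prop}

\begin{thm}[{\cite{MonS}}]\label{thm:MonS}
The polytope $\PP_{\rm I}(\bs)$ exists for every $\bs$.
\end{thm}

Throughout, $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$.

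\section{Halving the three types}\label{sec:halving}

\subsection{The star-shaped diagram}
Let $L=\langle\sigma_0,\ldots,\sigma_5\rangle$ be the Coxeter group $[3^{1,1,1,1,1}]$, in which $\sigma_1,\ldots,\sigma_5$ commute and $(\sigma_0\sigma_i)^3=1$. The group $S_5$ acts on $L$ by permuting the leaves. The following relations are classical (see \cite[Chapter 12]{ARP} and~\cite{JKRT}).

\begin{lemma}\label{lem:star}
We have $\Gamma\cong L\rtimes\Sigma$, with generators as follows.
\[
\begin{array}{c|c|c}
\text{type}&\rho_0,\ldots,\rho_5&\Sigma\\\hline
{\rm I}&(45),\ (34),\ (23),\ (12),\ \sigma_1,\ \sigma_0&S_5\\
{\rm II}&(34),\ (23),\ (12),\ \sigma_1,\ \sigma_0,\ \sigma_5&S_4\\
{\rm III}&(23),\ (12),\ \sigma_1,\ \sigma_0,\ \sigma_5,\ (45)&S_3\times S_2
\end{array}
\]
\end{lemma}

\begin{proof}
The listed elements generate $L\rtimes\Sigma$ and satisfy the relations of $\Gamma$. Conversely, give the generators of $\Gamma$ these names. The transpositions generate $\Sigma$, and each listed $\sigma_i$ commutes with the stabilizer of $i$ in $\Sigma$. We may thus define the other $\sigma_j$ by conjugation. The relation $((ij)\sigma_i)^4=1$ says that $\sigma_i$ and $\sigma_j$ commute, so every relation of $L$ is conjugate to a relation of $\Gamma$.
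\end{proof}

Each replacement of $(ij)$ by $(ij)\sigma_i(ij)=\sigma_j$ is a halving along a branch labelled $4$. One halving takes type I to type II, and three more take type II, or type III, to $L$. We write $W=L\rtimes S_5$.

\subsection{Cusps}
Let $M$ be the root lattice of $L$. It has a basis $a_0,\ldots,a_5$ of vectors of norm $2$, with $(a_0,a_i)=-1$ for $i\geq1$ and all other products zero. The form has signature $(5,1)$, and $W$ acts on hyperbolic space $\HH^5$. The simplex $\{x:(x,a_i)\leq0\text{ for all }i\}$ has finite volume and is a fundamental domain for $L$. Its ideal vertices are
\[
\delta_m=2a_0+a_1+\cdots+a_5-a_m\qquad(1\leq m\leq5).
\]
We call the vectors in $W\delta_5$ \emph{cusps}. The stabilizer of $\delta_m$ in $L$ is $L_m=\langle\sigma_i:i\neq m\rangle$.

Every cusp $\xi$ satisfies $(\xi,M)\subseteq2\ZZ$, so $L$ fixes $\xi$ modulo $2M$. Hence the orbits $L\delta_m$ are distinct, and the stabilizer $\Gamma_{\delta_m}$ is generated by $L_m$ and the stabilizer of $m$ in $\Sigma$. Distinct cusps satisfy
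\begin{equation}\label{eq:products}
(\xi,\xi')\leq-2,\qquad\text{and}\qquad(\xi,\xi')\leq-4\ \text{ if }\xi'\in L\xi,
\end{equation}
since in the second case $\xi-\xi'\in2M$ has norm divisible by $8$.

Put $\delta=\delta_5$ and $\delta'=\delta_4$, and identify the span of $a_0,\ldots,a_3$ with $Q$. Then $M$ is the orthogonal sum of $Q$ and $\ZZ\delta+\ZZ\delta'$, with $(\delta,\delta')=-2$. For $\lambda\in\RR^4$, the \emph{translation} $\tau_\lambda$ at $\delta$ is given by
\begin{equation}\label{eq:translation}
\delta\mapsto\delta,\qquad y\mapsto y+(y\cdot\lambda)\delta\quad(y\in Q),\qquad\delta'\mapsto\delta'+2\lambda+(\lambda\cdot\lambda)\delta.
\end{equation}
Projection to $Q\otimes\RR$ identifies the horosphere $(x,\delta)=-k$ isometrically with $\RR^4$, and $\tau_\lambda$ moves it by $k\lambda$.

The group $L_5$ is the affine Weyl group of $D_4$, with translation lattice $Q$. The group $W_\delta=L_5\rtimes S_4$ is $P\rtimes[3,4,3]$, where $[3,4,3]$ fixes $\delta'$, and the Klein four-group in $S_4$ corresponds to $P/Q$. So the groups of the toroidal facets and vertex-figures come from the stabilizers of the following cusps, with the following translation lattices.
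\[
\begin{array}{c|c|c}
\text{type}&\text{facet}&\text{vertex-figure}\\\hline
{\rm I}&&\delta_5,\ P\\
{\rm II}&\delta_5,\ P&\delta_4,\ Q\\
{\rm III}&\delta_4,\ Q&\delta_3,\ \ZZ^4
\end{array}
\]
The parameters $(s,0,0,0)$ and $(s,s,0,0)$ give the sublattices $sP$ and $sQ$ of $P$. As $Q$ is a copy of $P$ scaled by $\sqrt2$, they give the sublattices $sQ$ and $2sP$ of $Q$. The parameter $(s,s,s,s)$ gives the sublattice $2sP$ of $\ZZ^4$. By conjugation in $\Gamma$, we obtain a group $\Lambda_\xi$ of translations at each cusp $\xi$, and $N$ is generated by these groups.

\subsection{Existence}
For type II put $\xi_0=\delta_5$, and for type III put $\xi_0=\delta_3$. In both cases, $\xi_0$ and $\delta_4$ lie in different $\Gamma$-orbits.

\begin{lemma}\label{lem:exist}
A universal polytope of type {\rm II} or {\rm III} exists if
\begin{enumerate}
\item[$(E_1)$] $N\cap\Gamma_\xi=\Lambda_\xi$ for every cusp $\xi$, and
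\item[$(E_2)$] every translation at $\xi_0$ that lies in $N\Gamma_{\delta_4}$ belongs to $\Lambda_{\xi_0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The subgroup $\langle\rho_1,\ldots,\rho_4\rangle$ fixes $\delta_4$ and is a complement to the translations in $\Gamma_{\xi_0}$. So Proposition~\ref{prop:ARP} applies.
\end{proof}

The next lemma is an instance of the modular reduction used in~\cite{MonS}.

\begin{lemma}\label{lem:modn}
Let $n\geq3$, and suppose that each $\Lambda_\xi$ is the intersection of $nP$ with the translation lattice of $\Gamma_\xi$. Then $N$ acts trivially on $M^*/nM^*$, and the universal polytope exists.
\end{lemma}

\begin{proof}
We work with $2M^*=2P\oplus\ZZ\delta\oplus\ZZ\delta'$ modulo $n$. Let $\lambda\in P$. By \eqref{eq:translation}, $\tau_\lambda$ acts trivially if $\lambda\in nP$, and moves $\delta'$ otherwise. The finite group $[3,4,3]$ acts faithfully on $P/nP$, since $n\geq3$. As $S_5$ is $2$-transitive on the $\delta_m$, this gives the first claim, $(E_1)$ and $(E_2)$. Type I is covered by Theorem~\ref{thm:MonS}.
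\end{proof}

\subsection{Sixteen reflections}
The branches of the star have an odd label, so halving along one of them returns all of $L$. We instead conjugate $\sigma_0$ by the even products of leaves.

\begin{construction}\label{constr}
Let $\GG$ be the graph on the $16$ even subsets of $\{1,\ldots,5\}$, where $S$ and $S'$ are adjacent if $|S\triangle S'|=4$. The \emph{colour} of this edge is the element $m\notin S\triangle S'$. Its \emph{class} records $m$ and whether or not $m\in S$. Let $x_S$ be the conjugate of $\sigma_0$ by $\prod_{i\in S}\sigma_i$, and let $R\leq L$ be generated by the $x_S$.
\end{construction}

The graph $\GG$ is the Clebsch graph. It has valency $5$ and no triangles. There are ten classes, each made of four disjoint edges, and we say that a class \emph{touches} their eight endpoints. Each vertex is touched by one class of each colour.

Let $E\cong C_2^4$ be the group of even products of $\sigma_1,\ldots,\sigma_5$. The group $E\rtimes S_5$ permutes the $x_S$. It is transitive on the classes, and on the ordered pairs of classes of different colours.

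The element $x_S$ is the reflection in the root $a_0+\sum_{i\in S}a_i$. Two of these roots have product $-2$ if the vertices are adjacent, and $0$ otherwise. By \cite[Theorem 4.4]{Dyer}, positive roots with such products are the simple roots of the subgroup they generate. So $R$ is the right-angled Coxeter group in which non-adjacent vertices of $\GG$ commute. It is the reflection group of the $5$-dimensional right-angled polyhedron of~\cite{PV}.

\begin{lemma}\label{lem:R}
The subgroup $RE$ has index at most $3$ in $L$, and $L=REL_m$ for each $m$. The four products $x_Sx_{S'}$ along the edges of colour $m$ with $m\notin S$ are translations at $\delta_m$ by orthogonal roots $\beta_1,\ldots,\beta_4$, and the vectors $\beta_i\pm\beta_j$ with $i\neq j$ generate $2P$.
\end{lemma}

\begin{proof}
Put $J=RE=\langle\sigma_0,E\rangle$. The coset $J\sigma_i$ does not depend on $i\geq1$, and $J\sigma_i\sigma_0\sigma_i=J\sigma_0\sigma_i\sigma_0=J\sigma_i\sigma_0$. So $J\cup J\sigma_i\cup J\sigma_i\sigma_0$ is closed under right multiplication by the generators, and equals $L$. Taking $i\neq m$ gives $L=JL_m$.

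The two roots on each of the four edges add up to $\delta_m$, and roots on different edges are orthogonal. This gives the translations. The vectors $\pm\beta_i\pm\beta_j$ are the $24$ vectors of norm $4$ in $Q$, and these generate $2P$.
\end{proof}

\section{Three finite polytopes}\label{sec:finite}

Let $K$ be the group generated by involutions $x_S$ and $z_c$, one for each vertex $S$ and each class $c$ of $\GG$, subject to
\[
(x_Sx_{S'})^2=\begin{cases}z_c&\text{if $\{S,S'\}$ is an edge of class $c$,}\\1&\text{if $S$ and $S'$ are not adjacent.}\end{cases}
\]
We identify the vertices of $\GG$ with the generators $x_S$. Note that $z_c$ commutes with every vertex touched by $c$, and that $E\rtimes S_5$ acts on $K$ by automorphisms.

\begin{lemma}\label{lem:KtoG}
If $\Lambda_\xi=4P$ at every cusp, then the image of $R$ in $W/N$ is a quotient of $K$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:R}, the translations by $\pm2\beta_1,\ldots,\pm2\beta_4$ are all equal modulo $4P$. This gives the relations for one class, and the others follow by conjugation under $E\rtimes S_5$.
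\end{proof}

We will prove that $K$ is finite. We first find subgroups of nilpotency class at most $2$. A clash of signs then forces their commutators to have finite order, and from this we climb the upper central series.

\subsection{Coordinates}
Let $c_0$ be the class that touches the subsets containing $5$, let $c_1$ be the other class of colour $5$, and put $z=z_{c_0}$. The edges of $c_0$ join
\[
r_{j,0}=x_{\{j,5\}}\quad\text{and}\quad r_{j,1}=x_{\{1,\ldots,5\}\setminus\{j\}}\qquad(1\leq j\leq4).
\]
Call a point of $\ZZ^4$ even or odd according to the sum of its coordinates. We rename the other eight generators $x_p$, where $p$ is an even vertex of the cube $\{0,1\}^4$. Here $p$ is the indicator vector of $S$ if $|S|\in\{0,4\}$, and of $\{1,\ldots,4\}\setminus S$ if $|S|=2$. The remaining classes are then as follows.
\begin{itemize}
\item The edges of $c_1$ join $x_p$ to $x_{\bar p}$, where $\bar p$ is the antipode of $p$.
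\item The other eight classes correspond to the odd vertices $o$ of the cube, and antipodal vertices have the same colour. The edges of class $o$ join $r_{j,o_j}$ to $x_p$, where $p$ is the neighbour of $o$ in direction $j$.
\end{itemize}
In particular, $x_p$ commutes with the four $r_{j,p_j}$, and $z_o$ with the four $r_{j,o_j}$.

Let $F\cong D_\infty^4$ be generated by the reflections of $\RR^4$ in the facets of the cube. We map $F$ to $K$ by sending the reflection in $y_j=k$ to $r_{j,k}$, and we use the same names for elements of $F$ and their images. Let $A_p\in F$ be the point reflection in $p\in\ZZ^4$, and let $T(y)\in F$ be the translation by $y\in2\ZZ^4$. Then $T(4e_j)=z$, and $z$ commutes with the image of $F$.

Since $x_p$ and $z_o$ commute with the stabilizers of $p$ and $o$ in $F$, the rules $x_{g(p)}=gx_pg^{-1}$ and $z_{g(o)}=gz_og^{-1}$ extend them to all even and odd points of $\ZZ^4$. Define
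\[
f_p=\begin{cases}zx_pA_p&\text{if $p$ is even,}\\zz_p&\text{if $p$ is odd.}\end{cases}
\]
Then $gf_pg^{-1}=f_{g(p)}$ for $g\in F$. The parity-preserving symmetries of the cube also induce automorphisms of $K$ that permute the $f_p$.

\begin{lemma}\label{lem:basic}
Let $p,q$ be even, let $o$ be odd, and let $e=\pm e_j$. Then
\begin{gather}
f_{y+4e}=zf_yz=f_y^{-1}\qquad(y\in\ZZ^4),\label{eq:period}\\
f_{o+e}f_{o-e}=f_o,\qquad f_{p+e}f_{p-e}=f_p^2,\label{eq:line}\\
x_px_q=f_p^{-1}f_{2p-q}\,T(2p-2q).\label{eq:xx}
\end{gather}
\end{lemma}

\begin{proof}
Each $f_y$ is the product of $z$ and an element of square $1$, which gives \eqref{eq:period}. Let $r$ be the reflection through $o$ in the direction $e$. The defining relations give $z_o=(x_{o+e}r)^2=x_{o+e}x_{o-e}$. As $A_{o+e}A_{o-e}=z$, we get
\[
f_{o+e}f_{o-e}=zx_{o+e}A_{o+e}\,zA_{o-e}x_{o-e}=zz_o.
\]
This holds for both signs of $e$, so the two factors commute. Hence $f_{p+e}f_{p-e}=f_p^2f_{p+2e}f_{p-2e}=f_p^2$. Finally, $x_px_q=zf_pA_p\,zf_qA_q=f_p^{-1}f_{2p-q}A_pA_q$.
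\end{proof}

\subsection{Planes and hyperplanes}
By a \emph{plane} or a \emph{hyperplane}, we mean a subset of $\ZZ^4$ obtained by fixing two coordinates or one coordinate, respectively.

\begin{lemma}\label{lem:plane}
The elements $f_p$, with $p$ in a given plane, commute.
\end{lemma}

\begin{proof}
Use two coordinates, with the origin at an even point of the plane. By \eqref{eq:period} and \eqref{eq:line}, it suffices to consider
\[
A=f_{0,0},\ B=f_{2,0},\ C=f_{2,2},\ D=f_{0,2};\qquad\alpha=f_{1,1},\ \beta=f_{1,-1},\ \gamma=f_{-1,-1},\ \theta=f_{-1,1}.
\]
In each list, cyclically consecutive elements commute. Computing $f_{\pm1,0}$, $f_{0,\pm1}$ and $f_{2,-1}$ in both directions gives
\[
AB=\alpha\beta,\quad AB^{-1}=\gamma\theta,\quad AD=\alpha\theta,\quad AD^{-1}=\beta\gamma,\quad BC^{-1}=\beta\gamma^{-1}.
\]
Thus $\alpha\beta\gamma\theta=A^2=\beta\gamma\alpha\theta$, and so $\alpha$ commutes with $\gamma$. By symmetry, the four elements in each list commute. It follows that $AC=(AB)(BC^{-1})^{-1}=\alpha\gamma$.

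The elements $x_{0,0}$ and $x_{1,1}$ commute, as they are conjugate under $F$ to non-adjacent vertices of $\GG$. By \eqref{eq:xx} and \eqref{eq:period}, this says that $A^{-1}\gamma C^{-1}\alpha=1$. Substituting $C^{-1}=\gamma^{-1}\alpha^{-1}A$, we see that $A$ commutes with $\alpha$. By symmetry, every element of the first list commutes with every element of the second.
\end{proof}

For a vertex $x$ of $\GG$, let $\zeta(x)$ be the product of its five neighbours, which commute with each other.

\begin{coro}\label{cor:anyclass}
Let $c$ be any class.
\begin{enumerate}
\item[(a)] If $c,d,d'$ have distinct colours, then $z_cz_d$ and $z_cz_{d'}$ commute, and $z_c$ inverts $z_dz_{d'}$.
\item[(b)] If $x,x'$ are non-adjacent vertices not touched by $c$, then $\zeta(x)z_c$ and $\zeta(x')z_c$ commute.
\end{enumerate}
\end{coro}

\begin{proof}
By symmetry, we may assume that $c=c_0$. Two vertices of the cube of the same parity lie in a plane unless they are antipodal. Since $zz_d=f_d$, $z_dz_{d'}=f_d^{-1}f_{d'}$ and $\zeta(x_{\bar p})z=f_p^{-1}$, both parts follow from Lemma~\ref{lem:plane}.
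\end{proof}

Put $\ell_p=1$ if $p$ is even, and $\ell_p=\sqrt2$ if $p$ is odd.

\begin{lemma}\label{lem:heis}
Let $\Pi$ be a hyperplane and let $U_\Pi=\langle f_p:p\in\Pi\rangle$. There is a central element $h_\Pi$ of $U_\Pi$ such that, for $p,q\in\Pi$,
\begin{equation}\label{eq:form}
[f_p,f_q]=h_\Pi^{\,\omega(p,q)},\qquad\omega(p,q)=2\ell_p\ell_q\prod_j\sin\frac{(q_j-p_j)\pi}4,
\end{equation}
where $j$ runs over the three directions of $\Pi$. The reflections of $F$ in these directions invert $h_\Pi$.
\end{lemma}

\begin{proof}
Use three coordinates, with the origin at an even point. By \eqref{eq:line}, $U_\Pi$ is generated by the eight $f_p$ with $p\in\{0,1\}^3$. Two of these commute unless they are antipodal.

Put $a=f_{000}$, $a'=f_{001}$, $b=f_{110}$ and $b'=f_{111}$. Then $\langle a,b'\rangle$ commutes with $\langle a',b\rangle$. Since $f_{002}=a^{-1}a'$ commutes with $f_{112}=b'b^{-1}$, we obtain
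\[
[a^{-1},b']\,[a',b^{-1}]=1.
\]
So $[a^{-1},b']$ lies in $\langle a',b\rangle$, and commutes with $a$ and $b'$. It also commutes with the other six generators, because $a$ and $b'$ do. Hence it is central, and $[a,b']=[b,a']$. Call this element $h_\Pi$. Permuting the coordinates, we get \eqref{eq:form} for all pairs of the eight generators.

Thus the commutator map of $U_\Pi$ is bilinear. Let $\varepsilon_k=(\cos\frac{k\pi}4,\sin\frac{k\pi}4)$. The vectors $\ell_p\,\varepsilon_{p_1}\otimes\varepsilon_{p_2}\otimes\varepsilon_{p_3}$ satisfy the relations \eqref{eq:line}, written additively, and $\omega$ is the value on them of the bilinear form $2\det\otimes\det\otimes\det$. So \eqref{eq:form} holds for all $p,q$. A reflection changes the sign of $\omega$, which proves the last claim.
\end{proof}

\subsection{Progressions}
A \emph{progression} in a group is a sequence $(gk^i)_{i\in\ZZ}$ where $g$ and $k$ commute. The next two lemmas hold in any group. They are a version of the argument used by Biss and Dasgupta~\cite{BD} for unipotent groups, with squares taking the place of division by $2$.

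\begin{lemma}\label{lem:grid}
Let $(g_{i,j})_{i,j\in\ZZ}$ be an array whose rows and columns are progressions. Then the entries with $i$ and $j$ of given parities generate an abelian group, and
\[
g_{i,j}^4=g_{i+1,j+1}\,g_{i+1,j-1}\,g_{i-1,j-1}\,g_{i-1,j+1}.
\]
Moreover, $g_{i+1,j-1}\,g_{i-1,j+1}\,g_{i+1,j+1}^{-1}\,g_{i-1,j-1}^{-1}$ depends only on the parities of $i$ and $j$.
\end{lemma}

\begin{proof}
Call the four factors $\alpha,\beta,\gamma,\theta$, in the order displayed. Cyclically consecutive ones commute. We have $g_{i,j}^4=g_{i+1,j}^2g_{i-1,j}^2=\alpha\beta\gamma\theta$ and $g_{i,j}^4=g_{i,j-1}^2g_{i,j+1}^2=\beta\gamma\alpha\theta$. So $\alpha$ commutes with $\gamma$, and likewise $\beta$ with $\theta$.

The entries whose indices have the same parities as those of $\alpha$ again form an array of progressions, so they lie in $\langle\alpha,\beta,\gamma,\theta\rangle$. In an abelian group, such an array is affine in each index, and its mixed second difference is constant.
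\end{proof}

\begin{lemma}\label{lem:prog}
Suppose that $v$ and $w$ commute, and that $\langle t,v\rangle$ and $\langle t,w\rangle$ are nilpotent of class at most $2$. Let $\eta=[t,w]^4$. Then $(\eta^{v^i})_{i\in\ZZ}$ is a progression, and $\eta$ commutes with $[t,v]$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:grid} applies to $g_{i,j}=t^{v^iw^j}$. For even $j$, the element $g_{i,j}^2=g_{i-1,j}g_{i+1,j}$ lies in both abelian groups that correspond to an even second index. Now $\eta^{v^i}=g_{i,0}^{-2}g_{i,2}^2$ is a product of two progressions in an abelian group, hence a progression. Also, $\eta$ commutes with $g_{0,0}$ and $g_{1,0}$, and so with $g_{0,0}^{-1}g_{1,0}=[t,v]$.
\end{proof}

\subsection{Torsion}

\begin{prop}\label{prop:htorsion}
For every hyperplane $\Pi$, we have $h_\Pi^{128}=1$.
\end{prop}

\begin{proof}
Write $U_j$ and $h_j$ for the group and the central element of the hyperplane $p_j=0$, and put $\eta=h_1^4$. By symmetry, it is enough to show that $\eta^{32}=1$.

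\emph{Step 1.} Let $p=(1,k,l,0)$ be even. Apply Lemma~\ref{lem:prog} with
\[
v=f_p,\qquad w=f_{(0,k,l,1)},\qquad t=f_{(0,k+1,l+1,0)}.
\]
Here $v$ and $w$ commute by Lemma~\ref{lem:plane}, while $t,v\in U_4$ and $t,w\in U_1$. By \eqref{eq:form}, $[t,v]=h_4^{\pm1}$ and $[t,w]=h_1^{\pm1}$. So the conjugates of $\eta$ by the powers of $f_p$ form a progression, and $\eta$ commutes with $h_4$.

Let $U_0$ be generated by $h_4$ and the $f_y$ with $y_1=y_4=0$. This is a normal subgroup of $U_4$, and it centralizes $\eta$. So, for $g\in U_4$, the conjugate $\eta^g$ depends only on $gU_0$.

\emph{Step 2.} The class $d=(0,1,0,0)$ touches neither $r_{4,1}$ nor $r_{1,1}$. By Corollary~\ref{cor:anyclass}(b), the elements
\[
v=\zeta(r_{4,1})z_d,\qquad w=\zeta(r_{1,1})z_d
\]
commute. We have $\zeta(r_{4,1})=x_{0000}\,x_{0110}\,x_{1100}\,x_{1010}\,r_{4,0}$, and \eqref{eq:xx} gives
\begin{align*}
x_{0000}\,x_{0110}&=f_{0000}^{-1}\,f_{(0,-1,-1,0)}\,T(0,-2,-2,0),\\
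x_{1100}\,x_{1010}&=f_{1100}^{-1}\,f_{(1,2,-1,0)}\,T(0,2,-2,0).
\end{align*}
The product of the two translations is $z$. With $p=(1,-1,-2,0)$ and $q=(1,0,-3,0)$, we therefore have
\[
v=m\,r_{4,0},\qquad m=f_{0000}^{-1}\,f_{(0,-1,-1,0)}\,f_p^{-1}f_q\,f_d\in f_p^{-1}f_qU_0.
\]
The reflection $r_{4,0}$ centralizes $U_4$. So $\langle f_d,v\rangle$ has class at most $2$. Since $\omega(d,p)=2$ and $\omega(d,q)=1$, we get $[f_d,v]=h_4^{-1}$. Exchanging the coordinates $1$ and $4$ shows that $\langle f_d,w\rangle$ has class at most $2$, with $[f_d,w]=h_1^{-1}$. By Lemma~\ref{lem:prog}, $(\eta^{v^i})$ is a progression.

\emph{Step 3.} The elements $f_p$ and $f_q$ commute, as $p$ and $q$ lie in a plane. Put $g_{i,j}=\eta^{f_p^{-i}f_q^{j}}$. By Step 1, the rows and columns of this array are progressions. The reflection $r_{4,0}$ commutes with $m$ and inverts $\eta$, so $\eta^{v^i}=g_{i,i}^{(-1)^i}$. By Step 2 and conjugation, the entries along any diagonal commute and satisfy
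\begin{equation}\label{eq:clash}
g_{i+1,j+1}\,g_{i-1,j-1}=g_{i,j}^{-2}.
\end{equation}
Lemma~\ref{lem:grid} now gives $g_{i+1,j-1}\,g_{i-1,j+1}=g_{i,j}^6$, and then shows that $g_{i,j}^8$ depends only on the parities of $i$ and $j$. Along a row and a column, we find
\[
g_{1,1}^{16}=(g_{1,0}g_{1,2})^8=g_{1,0}^{16}=(g_{0,0}g_{2,0})^8=\eta^{16}.
\]
On the other hand, \eqref{eq:clash} gives $g_{1,1}^{-16}=(g_{0,0}g_{2,2})^8=\eta^{16}$. Hence $\eta^{32}=1$.
\end{proof}

\begin{prop}\label{prop:ttorsion}
If the classes $d$ and $d'$ have different colours, then $(z_dz_{d'})^{256}=1$.
\end{prop}

\begin{proof}
Let $n=128$. By Proposition~\ref{prop:htorsion}, $f_p^n$ commutes with $f_q$ whenever $p$ and $q$ have a coordinate in common. By symmetry, take $d=1000$ and $d'=0100$, and put
\[
g=(z_dz_{d'})^n=f_{1000}^{-n}f_{0100}^n,\qquad x=x_{0000},\qquad x'=x_{1111}.
\]
Both classes touch $x$, so $x$ commutes with $g$. From $x'=zf_{1111}A_{1111}$ we get
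\[
x'gx'=f_{1222}^nf_{2122}^{-n}=f_{0222}^nf_{2022}^{-n}.
\]
The second equality uses $f_{1222}=f_{0222}f_{2222}$ and $f_{2122}=f_{2022}f_{2222}$, within one plane.

By \eqref{eq:period}, both $A_{0000}$ and $z$ invert $f_{0222}$ and $f_{2022}$. So $x=zf_{0000}A_{0000}$ commutes with $x'gx'$. It follows that $z_{c_1}=x\cdot x'xx'$ commutes with $g$. But $z_{c_1}$ inverts $g$, by Corollary~\ref{cor:anyclass}(a). Hence $g^2=1$.
\end{proof}

\subsection{Nilpotency}
We write $Z_k$ for the terms of the upper central series.

\begin{lemma}\label{lem:climb}
Let $\bar K$ be the quotient of $K$ by a characteristic subgroup. Suppose that $(z_cz_d)^{2n}=1$ in $\bar K$ for all classes $c,d$ of different colours. Then all the elements $(z_cz_d)^n$ lie in $Z_3(\bar K)$.
\end{lemma}

\begin{proof}
We have $f_o^{2n}=1$ for all odd $o$. By \eqref{eq:line}, for even $p$ we get $f_p^{4n}=1$, and then $f_p^{2n}=f_{p+2e_j}^{2n}$. So $y=f_p^{2n}$ commutes with the image of $F$.

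Take $p$ to be a vertex of the cube. By Lemma~\ref{lem:plane}, $y$ also commutes with $x_q=zf_qA_q$ for every even vertex $q\neq\bar p$. Thus $y$ is central in the subgroup $K'$ generated by the $15$ vertices of $\GG$ other than $x=x_{\bar p}$. This subgroup contains every $z_c$.

Conjugation by one of these $15$ generators either fixes $x$, or multiplies it by some $z_c$ that commutes with $x$. So $y^x$ also centralizes $K'$, and in particular commutes with $y$. Therefore $[y,x]=yy^x$ commutes with $K'$ and with $x$. This shows that $y\in Z_2(\bar K)$.

Now work in $\bar K/Z_2(\bar K)$, where $f_p^{2n}=1$ for all $p$. By \eqref{eq:line}, $f_o^n=f_{o+2e_j}^n$ for odd $o$, so $f_o^n$ commutes with the image of $F$. By symmetry, $(z_{c'}z_c)^n$ commutes with every vertex touched by $c'$, whenever $c'$ and $c$ have different colours.

Given $c$, $d$ and any vertex $x$, choose a class $c'$ of a third colour that touches $x$. By Corollary~\ref{cor:anyclass}(a), $(z_cz_d)^n=(z_{c'}z_c)^{-n}(z_{c'}z_d)^n$, and this commutes with $x$.
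\end{proof}

\subsection{Main result}

\begin{thm}\label{thm:K}
The group $K$ is a finite $2$-group.
\end{thm}

\begin{proof}
Start from Proposition~\ref{prop:ttorsion} and apply Lemma~\ref{lem:climb} eight times. We find that all the $z_c$ are equal modulo $Z_{24}(K)$. Their common value commutes with every generator, and the quotient by it is abelian. So $K$ is nilpotent. A nilpotent group generated by finitely many involutions is a finite $2$-group.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
In all three cases, $\Lambda_\xi=4P$ at every cusp. So the polytopes exist by Lemma~\ref{lem:modn}, and their groups are subgroups of the same group $W/N$. By Lemma~\ref{lem:KtoG} and Theorem~\ref{thm:K}, the image of $RE$ is a finite $2$-group. By Lemma~\ref{lem:R}, it has index at most $3$ in $L/N$, which has index $120$ in $W/N$. Thus $W/N$ is finite. It contains $[3,4,3]$, so its order is divisible by $9$, and has the stated form.
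\end{proof}

\section{Infinite polytopes}\label{sec:infinite}

We first treat translations of length at least $6$. The two parameters with $5\leq|\bs|<6$ need separate arguments.

\subsection{Long translations}
In this subsection we assume the following condition.
\begin{enumerate}
\item[$(H)$] There is a $\Gamma$-invariant family of horoballs $B_\xi$, centred at the cusps and with disjoint interiors, such that each non-trivial element of $\Lambda_\xi$ has translation length at least $6$ on $\partial B_\xi$.
\end{enumerate}
A \emph{relation} of length $m$ is a sequence of terms $(g_i,\xi_i)$ with $g_i\in\Gamma_{\xi_i}$ and $g_1\cdots g_m=1$. A term is \emph{ordinary} if $g_i\in\Lambda_{\xi_i}$, and \emph{special} otherwise. A \emph{Hurwitz move} replaces consecutive terms $(g,\xi),(g',\xi')$ by $(gg'g^{-1},g\xi'),(g,\xi)$, or does the reverse.

The proof of the next lemma is the pleated surface argument of \cite[Theorem 5.1]{Agol}, carried out in $\HH^5$.

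\begin{lemma}\label{lem:split}
Consider a relation of length $m\geq3$ with at most two special terms. After Hurwitz moves, $g_2\cdots g_j$ fixes $\xi_1$ for some $j$ with $2\leq j\leq m-1$.
\end{lemma}

\begin{proof}
Suppose not. In particular, no $g_i$ is trivial. Let $X$ be a sphere with $m$ punctures, and map its standard peripheral loops to $g_1,\ldots,g_m$. Label the lifts of the punctures equivariantly by cusps, the standard lifts having labels $\xi_1,\ldots,\xi_m$.

The mapping class group of $X$ is generated by half-twists, which act by Hurwitz moves. It takes any essential simple arc between punctures to the standard arc joining punctures $1$ and $2$, or to the standard loop at puncture $1$ around punctures $2,\ldots,j$, where $2\leq j\leq m-1$. These arcs have lifts with end labels $\xi_1,\xi_2$ and $\xi_1,g_2\cdots g_j\xi_1$, respectively. By our supposition, every lift of an essential simple arc has distinct end labels.

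Choose an ideal triangulation of $X$, and map each lifted triangle to the ideal triangle of $\HH^5$ spanned by its labels. This gives a hyperbolic metric on $X$ and an equivariant $1$-Lipschitz map $\psi\colon\tilde X\to\HH^5$. Since $g_i$ preserves the horospheres at $\xi_i$, the horocycles around each puncture close up. So $X$ is complete, of area $2\pi(m-2)$.

At a lifted puncture with label $\xi$, the Busemann function of $B_\xi$ pulls back, on the adjacent triangles, to a Busemann function of $\tilde X=\HH^2$. Let $D$ be the horodisc it defines. As $\psi$ is $1$-Lipschitz, it maps the interior of $D$ into the interior of $B_\xi$. So overlapping horodiscs have the same label.

Suppose that some horodiscs overlap. Shrink them all at the same rate until their interiors first become disjoint. Two of them are then tangent, and the geodesic joining their centres projects to an essential simple arc with equal end labels. This is impossible.

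Thus the horodiscs project to cusp neighbourhoods with disjoint interiors. The area of each equals the length of its boundary. For an ordinary term this is at least $6$, by $(H)$, because $\psi$ maps small horocycles to paths of the same length on the corresponding horospheres. So the total area is greater than $6(m-2)$. However, by B\"or\"oczky's theorem~\cite{Bor}, disjoint cusp neighbourhoods fill at most the fraction $3/\pi$ of a finite-area hyperbolic surface. Their total area is then at most $6(m-2)$, a contradiction.
\end{proof}

With $b=g_2\cdots g_j$, such a relation \emph{splits} into two shorter ones,
\[
(b^{-1},\xi_1),(g_2,\xi_2),\ldots,(g_j,\xi_j)\qquad\text{and}\qquad(g_1b,\xi_1),(g_{j+1},\xi_{j+1}),\ldots,(g_m,\xi_m).
\]
We call their first terms \emph{new}, and the others \emph{old}.

\begin{lemma}\label{lem:special}
{\rm(a)} No relation has exactly one special term.

{\rm(b)} If a relation has exactly two special terms and one is a translation at its cusp, then so is the other, and their cusps lie in the same $\Gamma$-orbit.
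\end{lemma}

\begin{proof}
We prove (a) and then (b), by induction on the length. Both hold for $m\leq2$, since a non-trivial translation fixes only one cusp. Both are invariant under Hurwitz moves, so for $m\geq3$ we may split the relation.

Suppose that all old terms of one part are ordinary. By (a) for that part, its new term is ordinary. The other new term then differs from $g_1$ by an element of $\Lambda_{\xi_1}$, and induction applies to the other part.

This leaves only the case of (b) in which each part has one special old term. Then $g_1$ is ordinary, and both new terms are special by (a). One of them is a translation if and only if the other is. We conclude by applying (b) to each part in turn.
\end{proof}

\begin{prop}\label{prop:six}
If $(H)$ holds, then the universal polytope exists and is infinite.
\end{prop}

\begin{proof}
Lemma~\ref{lem:special}(a) gives $(E_1)$. Since $\xi_0$ and $\delta_4$ lie in different orbits, parts (a) and (b) give $(E_2)$. So the polytope exists, by Lemma~\ref{lem:exist} or Theorem~\ref{thm:MonS}.

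For an ordinary term $(g,\xi)$, put $\pi(g,\xi)=n^{-1}gn\in\Lambda_\delta$ if $\xi=n\delta$ with $n\in N$, and $\pi(g,\xi)=1$ if $\xi\notin N\delta$. This is well defined, because $N\cap\Gamma_\delta=\Lambda_\delta$ is abelian. Consider a relation with only ordinary terms. The product of the values of $\pi$ on its terms is unchanged by Hurwitz moves and by splitting, where the new terms are ordinary by Lemma~\ref{lem:special}(a). By induction on the length, this product is trivial. So $\pi$ defines a homomorphism $N\to\Lambda_\delta$.

Suppose that $N$ has finite index in $\Gamma$. By Selberg's lemma, it has a torsion-free subgroup $N'$ of finite index. As $N$ preserves orientation, $\HH^5/N'$ is the interior of a compact oriented manifold. Its boundary components are tori with groups $N'\cap\Lambda_\xi$.

The homomorphism $\pi$ is induced by a map from this manifold to the torus $\partial B_\delta/\Lambda_\delta$. On the component at $\xi$, this map has degree $[\Lambda_\xi:N'\cap\Lambda_\xi]>0$ if $\xi\in N\delta$, and degree $0$ otherwise. But the degrees on the boundary must add up to zero. Hence $\Gamma/N$ is infinite.
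\end{proof}

\subsection{The parameter $(5,0,0,0)$}
The parity homomorphism of \cite[Section 4]{PT} counts, modulo $2$, the walls of one kind crossed by a gallery. We now count crossings with signs, as in Millson's construction~\cite{Millson} of cohomology classes from totally geodesic hypersurfaces. The signs must be chosen so that the count vanishes on every $\Lambda_\xi$.

\begin{prop}\label{prop:five}
Let $N\leq W$ be generated by the lattices $5P$ at all cusps. Then a subgroup of finite index in $W/N$ maps onto $\ZZ$.
\end{prop}

\begin{proof}
Define $\varphi\colon\FF_5\to\ZZ$ by $\varphi(\pm1)=\pm1$, and $\varphi=0$ elsewhere. For $w\in M/5M$ and points $x,x'\in\HH^5$ that lie on no wall of $L$, put
\[
c_w(x,x')=\sum\varphi((w,r)),
\]
where $r$ runs over the finitely many roots of $L$ with $(x,r)<0<(x',r)$. As $\varphi$ is odd, $c_w(x,x')+c_w(x',x'')=c_w(x,x'')$. Also, $c_{gw}(gx,gx')=c_w(x,x')$ for $g\in W$.

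So $\chi_w(g)=c_w(x,gx)$ is a homomorphism from the stabilizer $W_w$ to $\ZZ$, independent of $x$. The subgroup $W_w$ has finite index. It contains $N$ by Lemma~\ref{lem:modn}, since $[M^*:M]=16$ is prime to $5$.

\emph{If $(w,w)=4$, then $\chi_w$ vanishes on $N$.} The hypothesis is invariant under $W$, so it suffices to consider $\tau_{5\lambda}$ with $\lambda\in P$. Take $x$ on the horosphere $(x,\delta)=-1$, with projection $y\in\RR^4$. On the wall of a root $r$ we have $-(\cdot,\delta)\geq|(r,\delta)|/\sqrt2$. So the only walls that meet this horoball are those of the roots orthogonal to $\delta$. These are the $\alpha+k\delta$, where $\alpha$ is a root of $Q$ and $k\in\ZZ$. Since $(x,\alpha+k\delta)=y\cdot\alpha-k$,
\[
\chi_w(\tau_{5\lambda})=\sum_{\alpha\cdot\lambda>0}(\alpha\cdot\lambda)\sum_{k\in\FF_5}\varphi\big((w,\alpha)+k(w,\delta)\big).
\]
If $(w,\delta)\neq0$, the inner sums vanish. Otherwise $w\in v+\FF_5\delta$, where $v\in Q/5Q=\FF_5^4$ and $v\cdot v=4$. The sum is then $\frac52\lambda\cdot\sum_\alpha\varphi(v\cdot\alpha)\alpha$. The $i$-th coordinate of the last vector is $2\sum_{j\neq i}\mu(v_i,v_j)$, where $\mu(a,b)=\varphi(a+b)+\varphi(a-b)$. We have $\mu(0,b)=0$ and
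\[
\mu(1,0)=2,\quad\mu(1,1)=0,\quad\mu(1,2)=-1,\quad\mu(2,0)=0,\quad\mu(2,1)=1,\quad\mu(2,2)=-1.
\]
Up to signed permutations, $v$ is $(2,0,0,0)$, $(1,1,1,1)$ or $(2,2,1,0)$. In each case all four coordinates vanish.

\emph{One such $\chi_w$ is non-zero.} Let $w=3(a_1+a_2+a_3+a_4)+a_5$, so that $(w,w)=4$ in $\FF_5$. We record a vector by its products $(n_0;n_1,\ldots,n_5)$ with $a_0,\ldots,a_5$. As in the numbers game of~\cite{Mozes}, $\sigma_i$ adds $n_i$ to the entries at the neighbouring nodes and changes the sign of $n_i$. Starting from $w$, we proceed as follows.
\[
\begin{array}{c|c|r}
(n_0;n_1,\ldots,n_5)&\text{apply }\sigma_i\text{ for }i=&\sum\varphi(n_i)\\\hline
(2;1,1,1,1,2)&0&0\\
(3;3,3,3,3,4)&1,2,3,5&-1\\
(1;2,2,2,3,1)&0&1\\
(4;3,3,3,4,2)&1,2,3&0\\
(3;2,2,2,4,2)&0&0\\
(2;0,0,0,2,0)&4&0\\
(4;0,0,0,3,0)&0&-1\\
(1;4,4,4,2,4)&1,2,3,5&-4
\end{array}
\]
The result is $(2;1,1,1,2,1)$, the image of $w$ under $(45)$. If $i_1,\ldots,i_k$ are the indices used, then $g=\sigma_{i_1}\cdots\sigma_{i_k}(45)$ fixes $w$.

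Take $x$ inside the fundamental simplex and fixed by $S_5$. For any $w'$, we have $c_{w'}(x,\sigma_ix)=\varphi((w',a_i))$. So $\chi_w(g)$ is the sum of the last column, which is $-5$.
\end{proof}

\subsection{The parameter $(4,4,0,0)$}
Here we halve once, dualize, and then find a Coxeter quotient, in the manner of the twisting arguments of~\cite{MS96}.

\begin{prop}\label{prop:fourfour}
The polytope $\PP_{\rm I}((4,4,0,0))$ is infinite.
\end{prop}

\begin{proof}
We have $\Lambda_\xi=4Q$ at every cusp. So the subgroup $(L\rtimes S_4)/N$ is the group of type II with parameters $((4,4,0,0),(4,0,0,0))$. Reversing its generators, we obtain the group of type II with parameters $((4,0,0,0),(4,4,0,0))$. From now on, $N$ refers to these last parameters, for which $\Lambda_{\delta_5}=4P$ and $\Lambda_{\delta_m}=8P$ for $m\leq4$.

Let $N'$ be the normal closure in $R$ of the elements $(x_Sx_{S'})^2$ for the edges of colour $5$, and $(x_Sx_{S'})^4$ for the other edges. It is normalized by $RE$, and it contains each $\Lambda_{\delta_m}$ by Lemma~\ref{lem:R}. Since $L=REL_m$ and $L_m$ normalizes $\Lambda_{\delta_m}$, it follows that $N\leq N'$. Now $R/N'$ is a Coxeter group with a standard subgroup $[4,4]$. Hence $R/N$ is infinite.
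\end{proof}

\subsection{Main result}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The horoballs $-(x,\xi)\leq k$ and $-(x,\xi')\leq k'$ have disjoint interiors exactly when $-(\xi,\xi')\geq2kk'$. Note also that, for a toroid of type $\{3,3,4,3\}$ or its dual, $|\bs|>4$ means $|\bs|\geq3\sqrt2$.

For types I and III, take $k=1$ at every cusp, as \eqref{eq:products} allows. The shortest translations have length $|\bs|$ for type I, and lengths $\sqrt2|\bs|$ and $|\bt|$ for type III. So Proposition~\ref{prop:six} proves (c), and proves (a) when $|\bs|\geq6$. The remaining parameters in (a) are $(5,0,0,0)$ and $(4,4,0,0)$. They are covered by Theorem~\ref{thm:MonS} and Propositions~\ref{prop:five} and~\ref{prop:fourfour}.

For (b), suppose first that $\bs=\bt=(5,0,0,0)$. The lattices are $5P$ and $5Q=5P\cap Q$, so the polytope exists by Lemma~\ref{lem:modn}. Its group maps onto a subgroup of finite index in the group of Proposition~\ref{prop:five}, so it is infinite.

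In all other cases of (b), we have $|\bs||\bt|\geq18\sqrt2$. Let $\kappa=\max(1,6/|\bs|)$, so that $1\leq\kappa\leq\sqrt2$. Take $k=\kappa$ at the cusps in $L\delta_5$, and $k=1/\kappa$ at the others. The horoballs have disjoint interiors by \eqref{eq:products}. The shortest translations have lengths $\kappa|\bs|\geq6$ and $\sqrt2|\bt|/\kappa\geq6$. So Proposition~\ref{prop:six} applies.
\end{proof}

\end{document}
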